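\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}

\title[Strichartz estimates over fractal time]{A short proof of the Strichartz estimates \\ for the fractional Schr\"odinger equations \\ over fractal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Strichartz estimates of Lee, Lee, and Roncal for $\e^{it(-\Delta)^{\gamma/2}}$ over a time set of bounded Assouad characteristic, in the full range of exponents. Applying Selberg's form of Bessel's inequality to a finite random sample, we obtain a Schur test in which every entry larger than $1$ may be replaced by $1$. With this test, all the estimates with finite spatial exponent, including the endpoint, follow from a single explicit integral. The proof uses no interpolation, no decomposition of the time integral, and no absorption of an unknown constant.
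\end{abstract}

\maketitle

\section{Introduction}

Given $\gamma>0$, let
\[
U_t^\gamma f(x)=(2\pi)^{-d}\int_{\R^d}\e^{i(\langle x,\xi\rangle+t|\xi|^\gamma)}\widehat f(\xi)\,\rd\xi
\]
be the solution of $i\partial_tu+(-\Delta)^{\gamma/2}u=0$ with initial datum $f$. Bounds for it in $L^q_tL^r_x$ go back to Strichartz \cite{Str} and Ginibre--Velo \cite{GV}. The endpoint $q=2$, which is the difficult case, is due to Keel and Tao \cite{KT}.

Estimates in which $t$ is confined to a fractal set $E$ arose for the wave operator, in the study of spherical maximal functions and local smoothing \cite{AHRS,RS,BRRS}. For $\gamma\ne1$, Lee, Lee, and Roncal \cite{LLR} obtained the sharp range of exponents in terms of an Assouad-type dimension of $E$. The purpose of this note is to prove their theorem by an elementary argument.

\subsection{Homogeneous estimates}
Write $N(E,\delta)$ for the least number of intervals of length $\delta$ that cover $E\subset\R$, and put $E(\delta)=\{t:\dist(t,E)<\delta\}$. For $\alpha\in(0,1]$, the $\alpha$-Assouad characteristic of $E$ is
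\[
[E]_\alpha=\sup_{\delta>0}\ \sup_{|I|\ge\delta}\Big(\frac{\delta}{|I|}\Big)^\alpha N(E\cap I,\delta),
\]
the inner supremum being over intervals $I$. Fix $\psi\in C_c^\infty((1/4,2))$ with $\sum_{j\in\mathbb Z}\psi(2^{-j}\cdot)=1$ on $(0,\infty)$. Let $P_j$ be the Fourier multiplier operator with symbol $\psi(2^{-j}|\xi|)$, and let $P_{\le0}=\mathrm{Id}-\sum_{j\ge1}P_j$. We consider the exponents
\begin{equation}\label{adm}
2\le q,r\le\infty,\qquad \frac d2\Big(\frac12-\frac1r\Big)\ge\frac\alpha q,\qquad (d/\alpha,q,r)\ne(2,2,\infty),
\end{equation}
and we set $s_\gamma(q,r)=\frac d2-\frac dr-\frac\gamma q$. The following contains \cite[Theorems 1.1 and 1.2]{LLR}.

\begin{thm}\label{thm-set}
Let $\alpha\in(0,1]$ and $\gamma\in(0,\infty)\setminus\{1\}$. Suppose that \eqref{adm} holds and $[E]_\alpha<\infty$. If $E$ is bounded and $s\ge s_\gamma(q,r)$, then
\begin{equation}\label{main}
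\sup_{j\ge1}\|U_t^\gamma P_jf\|_{L^q_t(E(2^{-\gamma j});L^r_x)}+\|U_t^\gamma P_{\le0}f\|_{L^q_t(E(1);L^r_x)}\le C[E]_\alpha^{1/q}\|f\|_{H^s}.
\end{equation}
Whether or not $E$ is bounded, we have
\begin{equation}\label{main-hom}
\sup_{j\in\mathbb Z}\|U_t^\gamma P_jf\|_{L^q_t(E(2^{-\gamma j});L^r_x)}\le C[E]_\alpha^{1/q}\|f\|_{\dot H^{s_\gamma(q,r)}}.
\end{equation}
\end{thm}

As in the proof in \cite{LLR}, the constant for the term with $P_{\le0}$ depends on $\diam E$. The other constants do not depend on $E$.

For a positive Borel measure $\mu$ on $\R$, let
\[
\langle\mu\rangle_\alpha=\sup_{t\in\R,\ \rho>0}\rho^{-\alpha}\mu((t-\rho,t+\rho)).
\]
Our argument also gives the estimates of \cite[Theorems 1.3 and 1.4]{LLR}, which involve no frequency localization.

\begin{thm}\label{thm-meas}
Let $\alpha,\gamma,q,r$ be as in Theorem \ref{thm-set}, with $(q,r)\ne(2,\infty),(\infty,\infty)$. If $\langle\mu\rangle_\alpha<\infty$, then
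\begin{equation}\label{meas}
\|U_t^\gamma f\|_{L^q_t(\rd\mu;L^r_x)}\le C\langle\mu\rangle_\alpha^{1/q}\|f\|_{\dot H^{s_{\gamma\alpha}(q,r)}}.
\end{equation}
If $\supp\mu$ is bounded, the last norm may be replaced by $\|f\|_{H^s}$ for any $s\ge s_{\gamma\alpha}(q,r)$, with $C$ depending also on $\diam\supp\mu$.
\end{thm}

The two pairs left out here are not excluded in the statements in \cite{LLR}, but \eqref{meas} can fail for them. For $(\infty,\infty)$ it would give $H^{d/2}\subset L^\infty$. For $(2,\infty)$ it fails when $\gamma=2$, $d\ge3$, and $\mu$ is Lebesgue measure \cite{GLNY}. Theorem \ref{thm-set} does cover these pairs whenever \eqref{adm} holds.

\subsection{Earlier proofs and the present argument}
In \cite{LLR}, time is discretized and the non-endpoint estimates are obtained from interpolation and a weak-type Young inequality. They are followed by a family of off-diagonal estimates for dyadic pieces of the time integral, which are summed at the endpoint by the bilinear real interpolation of \cite{KT}.

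For Lebesgue measure there are other proofs of the endpoint estimate: the atomic argument in \cite{KT}, the one in Dodson's book \cite{Dod}, and a recent short proof by Hadama \cite{Had}, which builds on \cite{HT}. Hadama's proof is the closest to ours. It decomposes a weight into dyadic level sets and, for each pair of levels, splits the time integral into a near part and a far part at a suitably chosen distance. The two parts are estimated separately with decay in the ratio of the levels. The near part is bounded in terms of the unknown best constant, which is then absorbed. The method of \cite{HT} was adapted to fractal time by Feng, Lee, and Lee \cite{FLL}, who study orthonormal systems and quote the scalar estimates from \cite{LLR}.

We share with \cite{KT,Had} the passage to level sets and the bound \eqref{gram} for the interaction of two of them. The rest of the endpoint argument is replaced by Lemma \ref{schur}, a truncated Schur test. Its first ingredient is Selberg's inequality (see \cite{Bom}), in which a large interaction can do no worse than remove a term from the sum being estimated. Its second is random sampling, used as in the probabilistic proof of the crossing number inequality (see \cite{AZ}). We have not seen this combination elsewhere. No separate non-endpoint theory is needed for $r<\infty$, since H\"older's inequality turns the $L^q_t$ estimate for a measure of dimension $\alpha$ into an $L^2_t$ estimate for a measure of dimension $2\alpha/q$.

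Beyond elementary measure theory, the proof of Theorem \ref{thm-set} uses only Plancherel's theorem, Bernstein's inequality, and the stationary phase estimate. It relies on positivity, so, unlike the arguments of \cite{KT,Had}, it does not give the retarded endpoint estimate.

\subsubsection*{Organization}
In Section \ref{sec-set} we deduce Theorem \ref{thm-set} from Proposition \ref{prop}. The proposition is proved in Sections \ref{sec-fin} and \ref{sec-inf}, and Theorem \ref{thm-meas} in Section \ref{sec-meas}.

\subsubsection*{Notation}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $d,\alpha,\gamma,q,r$, and $\psi$. The indicator function of $S$ is $\chi_S$, and $\|\cdot\|_p$ is the norm of $L^p_x=L^p(\R^d)$.

\section{Homogeneous estimates}

\subsection{Proof of Theorem \ref{thm-set}}\label{sec-set}
Both theorems rest on the next estimate, which is also the frequency localized estimate for measures in \cite{LLR}.

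\begin{prop}\label{prop}
Let $\alpha,\gamma,q,r$ be as in Theorem \ref{thm-set}, and let $\langle\mu\rangle_\alpha<\infty$. Then, for $j\in\mathbb Z$ and $f\in L^2$,
\begin{equation}\label{loc}
\|U_t^\gamma P_jf\|_{L^q_t(\rd\mu;L^r_x)}\lesssim 2^{js_{\gamma\alpha}(q,r)}\langle\mu\rangle_\alpha^{1/q}\|f\|_2.
\end{equation}
\end{prop}

On the right we may replace $f$ by $f_j=(\chi_{\{2^{j-2}\le|\xi|\le2^{j+1}\}}\widehat f\,)^\vee$, since $P_jf=P_jf_j$.

\begin{proof}[Proof of Theorem \ref{thm-set}]
We may assume $E\ne\emptyset$, so that $[E]_\alpha\ge1$. The measure $\rd\mu=\chi_{E(\delta)}\rd t$ satisfies
\[
\langle\mu\rangle_\alpha\le12\,\delta^{1-\alpha}[E]_\alpha.
\]
Indeed, if $\rho\le\delta$, then $\mu((t-\rho,t+\rho))\le2\rho\le2\delta^{1-\alpha}\rho^\alpha$. If $\rho>\delta$, cover $E\cap(t-2\rho,t+2\rho)$ by at most $[E]_\alpha(4\rho/\delta)^\alpha$ intervals of length $\delta$. Their concentric triples cover $E(\delta)\cap(t-\rho,t+\rho)$.

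With $\delta=2^{-\gamma j}$, Proposition \ref{prop} now gives
\[
\|U_t^\gamma P_jf\|_{L^q_t(E(2^{-\gamma j});L^r_x)}\lesssim[E]_\alpha^{1/q}\,2^{js_\gamma(q,r)}\|f_j\|_2.
\]
This proves \eqref{main-hom} and bounds the first term in \eqref{main}. For the second term, we combine $|E(1)|\le2+\diam E$ with
\begin{equation}\label{low}
\|U_t^\gamma P_{\le0}f\|_r\lesssim\|P_{\le0}f\|_2\lesssim\|f\|_{H^s},
\end{equation}
which follows from Bernstein's inequality and Plancherel's theorem.
\end{proof}

We make some reductions for the proof of Proposition \ref{prop}. If $g=f(2^{-j}\cdot)$, then $U_t^\gamma P_jf(x)=(U^\gamma_{2^{\gamma j}t}P_0g)(2^jx)$. The push-forward of $\mu$ under $t\mapsto2^{\gamma j}t$ has constant $2^{-\gamma\alpha j}\langle\mu\rangle_\alpha$. Thus it is enough to treat $j=0$. By homogeneity and monotone convergence, we may also assume that $\langle\mu\rangle_\alpha\le1$ and that $\mu$ is finite.

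Since $\gamma\ne1$, the Hessian of $|\xi|^\gamma$ is nondegenerate away from the origin. The stationary phase estimate \cite[Chapter VIII]{Ste} therefore bounds the kernel of $U_t^\gamma P_0P_0^*$ by $C(1+|t|)^{-d/2}$. So, for a small constant $c_0>0$, the operators $W_t=c_0U_t^\gamma P_0$ satisfy
\begin{equation}\label{disp}
\|W_t\|_{2\to2}\le1,\qquad\|W_tW_\tau^*\|_{1\to\infty}\le(1+|t-\tau|)^{-d/2}.
\end{equation}
We have to show that
\begin{equation}\label{goal}
\|W_tf\|_{L^q_t(\rd\mu;L^r_x)}\lesssim\|f\|_2.
\end{equation}
For $q=\infty$ this is Bernstein's inequality. From now on $q<\infty$, hence $r>2$ by \eqref{adm}, and we write
\[
\beta=2\alpha/q.
\]

\subsection{Proof of Proposition \ref{prop}: the case $r<\infty$}\label{sec-fin}
We use the following lemma. Without the minimum in \eqref{test}, its hypothesis would be that of Schur's test with weight $\omega$.

\begin{lem}\label{schur}
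Let $(Z,\nu)$ be a $\sigma$-finite measure space. Let $T_z$, $z\in Z$, be operators on a Hilbert space with $\|T_z\|\le1$ and $\|T_zT_w^*\|\le\Gamma(z,w)$, where $\Gamma$ is finite, symmetric, and measurable. Suppose that, for some measurable $\omega:Z\to(0,\infty)$ and some $K>0$,
\begin{equation}\label{test}
\int_Z\min\Big\{1,\ \Gamma(z,w)\frac{\omega(w)}{\omega(z)}\Big\}\,\rd\nu(w)\le K\qquad\text{for all }z\in Z.
\end{equation}
Then, for every $f$ such that $z\mapsto\|T_zf\|$ is measurable,
\[
Q:=\int_Z\|T_zf\|^2\,\rd\nu(z)\le4K\|f\|^2.
\]
\end{lem}

\begin{proof}
Take any points $z_1,\dots,z_N\in Z$, and set
\[
T_i=T_{z_i},\qquad y_{ik}=\Gamma(z_i,z_k)\frac{\omega(z_k)}{\omega(z_i)},\qquad X_i=1+\sum_{k\ne i}y_{ik}.
\]
We first prove Selberg's inequality
\begin{equation}\label{selberg}
\sum_i\frac{\|T_if\|^2}{X_i}\le\|f\|^2.
\end{equation}
Its left side is $\langle h,f\rangle$, where $h=\sum_iT_i^*T_if/X_i$. Put $c_i=\|T_if\|/X_i$. Since $2\Gamma(z_i,z_k)c_ic_k\le y_{ik}c_i^2+y_{ki}c_k^2$, we have
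\[
\|h\|^2\le\sum_ic_i^2+\sum_{i\ne k}\Gamma(z_i,z_k)c_ic_k\le\sum_ic_i^2X_i=\langle h,f\rangle.
\]
Hence $\|h\|\le\|f\|$, and \eqref{selberg} follows.

Next, $1/X_i\ge1-\sum_{k\ne i}\min\{1,y_{ik}\}$. Indeed, the right side is nonpositive if some $y_{ik}\ge1$, and otherwise this is the inequality $1/(1+y)\ge1-y$. Therefore
\begin{equation}\label{trunc}
\sum_i\|T_if\|^2\Big(1-\sum_{k\ne i}\min\{1,y_{ik}\}\Big)\le\|f\|^2.
\end{equation}

By monotone convergence we may assume $0<M:=\nu(Z)<\infty$. Choose $z_1,\dots,z_N$ independently with law $\nu/M$. Taking expectations in \eqref{trunc} and using \eqref{test}, we get
\[
\frac{NQ}{M}\Big(1-\frac{(N-1)K}{M}\Big)\le\|f\|^2.
\]
For $N=\lceil M/(2K)\rceil$, the left side is at least $Q/(4K)$.
\end{proof}

\begin{proof}[Proof of \eqref{goal} for $r<\infty$]
Let $u(t,x)=W_tf(x)$ and $a(t)=\|u(t,\cdot)\|_r$. By the frequency localization, both are bounded and continuous. We may normalize $f$ so that $\int a^q\,\rd\mu=1$, and then $a(t)>0$ for all $t$ because $U_t^\gamma$ is injective. We must show that $1\lesssim\|f\|_2^2$.

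Put $\sigma=r/(r-2)>1$ and $\rd\tilde\mu=a^{q-2}\rd\mu$. H\"older's inequality gives $\tilde\mu(I)\le\mu(I)^{2/q}$ for every interval $I$. From this and \eqref{adm},
\begin{equation}\label{growth}
\tilde\mu((t-\rho,t+\rho))\le\rho^\beta,\qquad\beta\sigma\le d/2.
\end{equation}
For $z=(t,\ell)\in Z=\R\times(0,\infty)$, define
\[
S_z=\{x:\ell\,|u(t,x)|^{r-2}>a(t)^{r-2}\},\qquad T_z=\chi_{S_z}W_t,\qquad\rd\nu(z)=\rd\tilde\mu(t)\frac{\rd\ell}{\ell^2}.
\]
Since $\int_0^\infty\chi_{S_z}(x)\,\ell^{-2}\rd\ell=(|u(t,x)|/a(t))^{r-2}$, Fubini's theorem gives
\begin{equation}\label{cake}
\int_Z\|T_zf\|_2^2\,\rd\nu(z)=\int a^2\,\rd\tilde\mu=1.
\end{equation}
By Chebyshev's inequality, $|S_z|\le\ell^\sigma$. For $w=(\tau,m)$, the Cauchy--Schwarz inequality bounds $\|T_zT_w^*\|_{2\to2}$ by $|S_z|^{1/2}|S_w|^{1/2}\|W_tW_\tau^*\|_{1\to\infty}$. Thus \eqref{disp} and \eqref{growth} give $\|T_z\|_{2\to2}\le1$ and
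\begin{equation}\label{gram}
\|T_zT_w^*\|_{2\to2}\le\Gamma(z,w):=\min\{1,\ (\ell m)^{\sigma/2}|t-\tau|^{-\beta\sigma}\}.
\end{equation}

We check \eqref{test} for $\omega(z)=\ell^\kappa$, where $1/2<\kappa<\sigma/2$. With $\lambda=m/\ell$, the integrand in \eqref{test} equals $\min\{b,c|t-\tau|^{-\beta\sigma}\}$, where $b=\min\{1,\lambda^\kappa\}$ and $c=\lambda^\kappa(\ell m)^{\sigma/2}$. By the layer cake formula and \eqref{growth},
\[
\int\min\{b,c|t-\tau|^{-\beta\sigma}\}\,\rd\tilde\mu(\tau)\le\int_0^b\Big(\frac cy\Big)^{1/\sigma}\rd y=\frac r2\min\{\lambda^\kappa,\lambda^{\kappa/\sigma}\}(\ell m)^{1/2}.
\]
Now integrate against $\rd m/m^2$. Since $(\ell m)^{1/2}\rd m/m^2=\lambda^{-1/2}\rd\lambda/\lambda$, we obtain \eqref{test} with
\begin{equation}\label{K}
K=\frac r2\int_0^\infty\min\{\lambda^{\kappa-\frac12},\lambda^{\frac\kappa\sigma-\frac12}\}\,\frac{\rd\lambda}{\lambda},
\end{equation}
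which is finite because $\kappa/\sigma<1/2<\kappa$. Lemma \ref{schur} and \eqref{cake} give $1\le4K\|f\|_2^2$.
\end{proof}

\begin{rem}
The choice $\kappa=r/(2r-2)$ gives $K=2r(r-1)$. Without the truncation in \eqref{test}, the integrand in \eqref{K} would be $\lambda^{\kappa-1/2}$, and the integral would diverge for every $\kappa$. The pairs $(z,w)$ at which the truncation acts correspond to the near part in \cite{Had}. Here they need no estimate of their own.
\end{rem}

\subsection{Proof of Proposition \ref{prop}: the case $r=\infty$}\label{sec-inf}
If $q=2$, then $d>2\alpha$ by \eqref{adm}. The pair $(2,2d/(d-2\alpha))$ is then covered by Section \ref{sec-fin}, and Bernstein's inequality gives \eqref{goal}.

For $2<q<\infty$ we use the standard $TT^*$ argument. Since $\beta\le d/2$, \eqref{disp} implies
\begin{equation}\label{disp2}
\|W_tW_\tau^*\|_{1\to\infty}\lesssim|t-\tau|^{-\beta}.
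\end{equation}
Let $v(t)=\|F(t)\|_1$ satisfy $\int v^{q'}\rd\mu=1$. By duality, it suffices to bound
\[
\Big\|\int W_t^*F(t)\,\rd\mu(t)\Big\|_2^2\lesssim\iint\frac{v(t)v(\tau)}{|t-\tau|^\beta}\,\rd\mu(\tau)\,\rd\mu(t)
\]
by a constant. This is the Hardy--Littlewood--Sobolev inequality for $\mu$ (see \cite{GG}). We include a layer cake proof, after \cite[Section 4.3]{LL}. For a Borel set $B$,
\[
\int_B\frac{\rd\mu(\tau)}{|t-\tau|^\beta}\le\int_0^\infty\min\{\mu(B),y^{-q/2}\}\,\rd y=\frac q{q-2}\,\mu(B)^{1-2/q}.
\]
If $B=\{v>y\}$, then $\mu(B)\le y^{-q'}$, and the right side is $\lesssim y^{q'-2}$. By symmetry, the double integral is therefore at most
\begin{align*}
2\int v(t)\int\frac{\min\{v(t),v(\tau)\}}{|t-\tau|^\beta}\,\rd\mu(\tau)\,\rd\mu(t)
&\lesssim\int v(t)\int_0^{v(t)}y^{q'-2}\,\rd y\,\rd\mu(t)\\
&\lesssim\int v^{q'}\rd\mu=1.
\end{align*}
This completes the proofs of Proposition \ref{prop} and Theorem \ref{thm-set}. \qed

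\begin{rem}
For $\gamma=1$ and $d\ge2$, \eqref{disp} holds with $(d-1)/2$ in place of $d/2$. The same proof then gives Theorem \ref{thm-set} for the wave operator, with $d$ replaced by $d-1$ in \eqref{adm}.
\end{rem}

\subsection{Proof of Theorem \ref{thm-meas}}\label{sec-meas}
Write $s_0=s_{\gamma\alpha}(q,r)$. We may assume that $f$ is a Schwartz function and $\langle\mu\rangle_\alpha=1$. Suppose first that $r<\infty$. The Littlewood--Paley inequality gives $\|g\|_r^2\lesssim\sum_j\|P_jg\|_r^2$ for $2\le r<\infty$. By the triangle inequality in $L^{q/2}(\rd\mu)$ and \eqref{loc},
\[
\|U_t^\gamma f\|_{L^q_t(\rd\mu;L^r_x)}^2\lesssim\sum_{j\in\mathbb Z}2^{2js_0}\|f_j\|_2^2\lesssim\|f\|_{\dot H^{s_0}}^2.
\]

Now let $r=\infty$ and $2<q<\infty$. As in the Lebesgue case \cite{KPV,GLNY}, we sum the kernels instead. The argument of Section \ref{sec-inf} for these $q$ uses only \eqref{disp2}. So it suffices to verify \eqref{disp2}, uniformly in $J$, for
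\[
W_t=U_t^\gamma(-\Delta)^{-s_0/2}\sum_{|j|\le J}P_j,
\]
and then to let $J\to\infty$ using Fatou's lemma. Since $d-2s_0=\gamma\beta$, the kernel of $W_tW_0^*$ is the sum over $|j|\le J$ of
\[
k_j(t,x)=2^{\gamma\beta j}\int\e^{i(2^j\langle x,\xi\rangle+2^{\gamma j}t|\xi|^\gamma)}\varphi_j(\xi)\,\rd\xi,
\]
where the $\varphi_j$ lie in a fixed bounded subset of $C_c^\infty(\R^d\setminus\{0\})$. Fix $x$ and $t\ne0$. Stationary phase gives $|k_j|\lesssim2^{\gamma\beta j}(1+2^{\gamma j}|t|)^{-d/2}\le|t|^{-\beta}$. We use this bound when $|x|$ is comparable to $2^{(\gamma-1)j}|t|$, which happens for $O(1)$ values of $j$ because $\gamma\ne1$. For the other $j$, integration by parts gives $|k_j|\lesssim2^{\gamma\beta j}(1+2^{\gamma j}|t|)^{-1}$. These bounds sum to $O(|t|^{-\beta})$, since $0<\beta<1$. This proves \eqref{meas}.

Finally, suppose that $\supp\mu$ is bounded and $s\ge s_0$. We apply \eqref{meas} to $f-P_{\le0}f$, whose Fourier transform vanishes for $|\xi|<1/2$, so that its $\dot H^{s_0}$ norm is $\lesssim\|f\|_{H^s}$. For $P_{\le0}f$ we use \eqref{low} and $\mu(\R)\le(1+\diam\supp\mu)^\alpha$. \qed

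\end{document}
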